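\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\de}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newcommand{\res}{\mathbin{\vrule height 1.5ex depth 0pt width 0.12ex
\vrule height 0.12ex depth 0pt width 1.1ex}}

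\title{Anisotropic stationary varifolds and removable singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that closed $\cH^{n-1}$-null sets need not be removable for rectifiable
$n$-dimensional varifolds which are stationary for an elliptic integrand. This
happens for every $n\geq 2$ and in every codimension at least two, for explicit
real analytic integrands arbitrarily close to the area, and for sets of Hausdorff
dimension smaller than $n-1$. For stronger anisotropies even an
$(n-2)$-dimensional plane is not removable: we compute the threshold at which this
starts for surfaces in $\R^4$, and prove that it never occurs in codimension one.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of De Giorgi and Stampacchia \cite{DGS} states that solutions
of the minimal surface equation in $n$ variables extend across compact
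$\cH^{n-1}$-null sets. For minimal varieties which are not graphs, the study of
removable singularities goes back to Harvey and Lawson \cite{HL}. The basic issue
is whether a small closed set $S$ can exert a force: if an $n$-dimensional
varifold is stationary away from $S$, is it stationary across $S$? For the area
functional, Bellettini, Li, Parise and Sarnataro show that the answer is positive
when $\cH^{n-2}\res S$ is locally finite \cite[Theorem B.5]{BLPS}, and they ask
whether $\cH^{n-1}(S)=0$ suffices for rectifiable varifolds
\cite[Section 1]{BLPS}. In this paper we settle the corresponding problem for
anisotropic energies in codimension at least two. The answer is negative, even
for arbitrarily small perturbations of the area.

The anisotropic problem is of interest for two reasons. First, the usual
arguments for removing a singular set rest on the monotonicity formula
\cite{All72}, which is peculiar to the area \cite{All74}. The removal of a single
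point is already a separate step in anisotropic min-max theory; see
\cite[Theorem 10.1]{DRH} for stable embedded hypersurfaces. Second, central parts
of Allard's theory do survive without monotonicity. The rectifiability theorem
holds under the atomic condition \cite{DPDRG}, which is satisfied in a $C^2$
neighborhood of the area \cite{DRT}, and the regularity theorem has recently been
extended to perturbations of the area in all dimensions and codimensions
\cite{DRFT}. One might therefore expect the size of removable sets to be stable
as well.

Our model is the integrand
\[
F_K(\tau)=\sqrt{|\tau|^2+K\,\omega(\tau)^2}\,,\qquad \tau\in\Lambda_2\R^4,\quad K>0,
\]
where $\omega$ is the K\"ahler form of $\C^2$. For every $K>0$ we find $\gamma>0$
such that each compactly supported vector measure on a line, with growth
$r^{1-\gamma}$, is the first variation of a rectifiable varifold of finite mass.
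In particular, there are Cantor sets of zero length on a line which are not
removable. For $K=0$ such sets are removable, by Allard's monotonicity formula at
boundary points \cite{All75} and a covering argument. For $K>16+12\sqrt2$ a single
point is not removable, while it is for $K<16+12\sqrt2$. Taking products gives
examples in all dimensions $n\geq 2$ and all codimensions at least two. Thus both
the statement asked for in \cite{BLPS} and the one proved there fail for elliptic
integrands.

The mechanism is the following. The stress of a plane is an oblique projection,
so it is compressive in some directions. In Section~\ref{s:line} we arrange these
compressions around a line and obtain a divergence free stress which is more
singular than that of any smooth surface containing the line. It dominates the
elastic field of a force distributed on a Cantor set. In Section~\ref{s:rect} the
same stress absorbs the forces at the edges of flat squares, and this allows us
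to replace a diffuse varifold with a rectifiable one. Section~\ref{s:point} deals
with points and the appendix with hypersurfaces.

Some ingredients have precedents. As $K\to\infty$ the integrand $F_K$ enforces the
Lagrangian constraint, for which the lack of a Euclidean monotonicity formula is
well known \cite{SW}. The replacement in Section~\ref{s:rect} is in the spirit of
the representation of stresses by trusses \cite{BGS} and of the construction of
polyhedral surfaces with prescribed Gaussian image \cite{BI}, although we use no
result from these papers. Test fields built from the gradient of the integrand,
like those of the appendix, are standard in codimension one; see \cite{All86}.

Our results have two limitations. They do not decide the question of \cite{BLPS}
for the area itself. Moreover, our varifolds are countable sums of squares with
real weights and we do not obtain a positive lower bound for their density. We do
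not know whether there are integral examples.

\section{Integrands and removable sets}\label{s:statements}

For matrices we write $A:M=\sum A_{ij}M_{ij}$ and $(a\otimes b)_{ij}=a_ib_j$, and
$I$ is the identity. Our conventions for derivatives are $(DX)_{ij}=\de_jX_i$ and
$(\dv A)_i=\sum_j\de_jA_{ij}$. A matrix $M$ acts on $n$-vectors as a derivation:
\[
M(v_1\wedge\dots\wedge v_n)=\sum_i v_1\wedge\dots\wedge Mv_i\wedge\dots\wedge v_n .
\]
An $n$-varifold in an open set $U\subset\R^N$ is a Radon measure $V$ on the
product of $U$ with the Grassmannian of unoriented $n$-planes, and $\|V\|$ is its
weight. Let $F$ be a norm on $\Lambda_n\R^N$ of class $C^1$ away from the origin.
The \emph{stress} of a plane $T$ is the matrix $B(T)$ defined by
$B(T):M=DF(\tau)[M\tau]$, where $\tau$ is either of the unit $n$-vectors
orienting $T$. The first variation of $V$ is
\[
\delta_FV(X)=\int B(T):DX(x)\,dV(x,T),\qquad X\in C^1_c(U;\R^N),
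\]
and $V$ is \emph{$F$-stationary} in an open set if $\delta_FV(X)=0$ for all $X$
supported there.

\begin{definition}[Removable sets]
A relatively closed set $S\subset U$ is \emph{$F$-removable} if every varifold $V$
in $U$ with $\|V\|(S)=0$ which is $F$-stationary in $U\setminus S$ is
$F$-stationary in $U$.
\end{definition}

For $n\geq2$, $N\geq n+2$ and $K>0$ we set
\[
\omega=dx_1\wedge dx_2+dx_3\wedge dx_4,\qquad
F_K(\tau)^2=|\tau|^2+K\big(\omega\wedge dx_5\wedge\dots\wedge dx_{n+2}\big)(\tau)^2 .
\]
Each $F_K$ is a Hilbert norm, hence an elliptic integrand \cite[5.1.2]{Fed}. It is
real analytic on the Grassmannian and converges smoothly to the area integrand as
$K\downarrow0$.

\begin{theorem}[Forces on a line]\label{t:line}
Let $n=2$, $N=4$ and $K>0$. There is $\gamma=\gamma(K)\in(0,1)$ with the following
property. Let $U\subset\R^4$ be bounded and open, $L$ a line and $f$ an
$\R^4$-valued measure with compact support in $L$ such that
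\begin{equation}\label{e:frostman}
\sup_{x,r}\ r^{\gamma-1}|f|(B_r(x))<\infty .
\end{equation}
Then there is a rectifiable varifold $V$ in $U$, of finite mass, such that
\begin{equation}\label{e:prescribed}
\delta_{F_K}V(X)=\int X\cdot df\qquad\forall X\in C^1_c(U;\R^4).
\end{equation}
\end{theorem}

\begin{theorem}[Forces at a point]\label{t:point}
Let $n=2$, $N=4$, $K_0=16+12\sqrt2$, and let $U$ be a bounded open neighborhood of
the origin.
\begin{itemize}
\item[(i)] If $K>K_0$, then for every $v\in\R^4$ there is a rectifiable varifold
$V$ in $U$, of finite mass, with $\delta_{F_K}V(X)=X(0)\cdot v$ for all
$X\in C^1_c(U;\R^4)$.
\item[(ii)] If $0<K<K_0$, then $\{0\}$ is $F_K$-removable.
\end{itemize}
\end{theorem}

We make no claim for $K=K_0$. The two theorems have the following consequence.

\begin{corollary}[Non-removable sets]\label{c:main}
Let $n\geq2$, $N\geq n+2$ and $K>0$. There are a relatively closed subset $S$ of
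the unit ball $B_1\subset\R^N$, of Hausdorff dimension smaller than $n-1$, and a
rectifiable $n$-varifold of finite mass which is $F_K$-stationary in
$B_1\setminus S$ but not in $B_1$. If $K>K_0$, then $S$ can be taken to be an
$(n-2)$-dimensional disk (a point when $n=2$).
\end{corollary}

\begin{proof}
Let $\mu$ be the natural measure of a self-similar Cantor set $S_0$ of dimension
$1-\gamma$ which lies on a line of $\R^4$ and contains the origin. Apply
Theorem~\ref{t:line} in the unit ball of $\R^4$ to $f=e_1\mu$. If $K>K_0$, use
instead Theorem~\ref{t:point}(i), with $S_0=\{0\}$ and $f=e_1\delta_0$. Let $V$ be
the resulting varifold and $V'$ its product with
$Z={\rm span}(e_5,\dots,e_{n+2})$.

Set $e=e_5\wedge\dots\wedge e_{n+2}$ and let $\sigma\in\Lambda_2\R^4$. The
orthogonal projection of $M(\sigma\wedge e)$ on $\Lambda_2\R^4\wedge e$ is
$(M'\sigma)\wedge e+(\tr M'')\,\sigma\wedge e$, where $M'$ and $M''$ are the
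diagonal blocks of $M$ corresponding to $\R^4$ and $Z$. Therefore, for a plane
$T\subset \R^4$ with unit orienting vector $\sigma$,
\[
B(T\times Z):M=B(T):M'+F_K(\sigma)\tr M'' .
\]
For $M=DX$ the last term integrates to zero along $Z$. Hence $\delta_{F_K}V'$ is
the measure $f\times(\cH^{n-2}\res Z)$. It suffices to restrict to $B_1$ and to
take $S=(S_0\times Z)\cap B_1$, whose dimension is $n-1-\gamma$ in the first case
and $n-2$ in the second.
\end{proof}

The last claim of the corollary cannot hold for hypersurfaces.

\begin{theorem}[Codimension one]\label{t:codim1}
Let $n\geq2$, $N=n+1$, and let $F$ be a strictly convex norm, of class $C^1$ away
from the origin. If $Z$ is an $(n-2)$-dimensional plane and $U\subset\R^N$ is
open, then $Z\cap U$ is $F$-removable.
\end{theorem}

\section{The cone of stresses}\label{s:cone}

From now on, except in the appendix, $n=2$, $N=4$, $K>0$ is fixed and $F=F_K$. We
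set $\kappa=\sqrt{1+K}$ and let $J$ be the complex structure with
$\omega(a,b)=\langle Ja,b\rangle$. The scalar product of $F$ is
$\langle\sigma,\tau\rangle_K=\langle\sigma,\tau\rangle+K\omega(\sigma)\omega(\tau)$.
For a simple $2$-vector $\tau$ of any length we define $\bb(\tau)$ by
\[
\bb(\tau):M=\langle\tau,M\tau\rangle_K .
\]
If $\tau$ is a unit vector orienting $T$, then $B(T)=\bb(\tau)/F(\tau)$ and
$\tr B(T)=2F(\tau)\geq2$. The group $G$ of unitary and antiunitary maps of $\C^2$
preserves $F$, and $B(gT)=gB(T)g^{-1}$ for $g\in G$.

Let $\cC$ be the convex cone generated by the matrices $B(T)$ and $\cL$ its linear
span. The cone is closed and $|A|\leq C\tr A$ on $\cC$. We write $A\succeq A'$ if
$A-A'\in\cC$.

\begin{lemma}[Isotropic stresses]\label{l:interior}
The space $\cL$ contains all symmetric matrices, and there is $C_0>0$ such that
\begin{equation}\label{e:interior}
E\succeq-C_0|E|\,I\qquad\forall E\in\cL .
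\end{equation}
\end{lemma}

\begin{proof}
Let $P_T$ be the orthogonal projection on $T$. If $\omega(\tau)=0$, then
$B(T)=P_T$. If $\tau=a\wedge Ja$, then $\omega(M\tau)=P_T:M$ and so
$B(T)=\kappa P_T$. Given a unit vector $e$, choose a unit vector $a$ orthogonal to
$e$ and $Je$. Then
\[
2\,e\otimes e=P_{e\wedge a}+P_{e\wedge Ja}-P_{a\wedge Ja}\in\cL ,
\]
which proves the first claim.

The mean of $B(T)$ with respect to the uniform measure on the Grassmannian lies in
the interior of $\cC$ relative to $\cL$. Indeed, a linear functional which is
nonnegative on $\cC$ and vanishes on this mean vanishes on every $B(T)$. The mean
commutes with $G$, so it is a positive multiple of $I$. This gives
\eqref{e:interior}.
\end{proof}

The next lemma is false for the area.

\begin{lemma}[Compression]\label{l:compression}
Let $M=v\otimes\nu$, with $|\nu|=1$ and $\langle v,\nu\rangle\neq0$. Then there is
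a simple $2$-vector $\tau$ with $\bb(\tau):M<0$.
\end{lemma}

\begin{proof}
Suppose not. For $a,b\in\nu^\perp$ and $\tau_t=(a+tv)\wedge b$ we have
\[
0\leq\bb(\tau_t):M=t\,\langle v,\nu\rangle\,\langle a\wedge b,v\wedge b\rangle_K+O(t^2).
\]
If $a$ and $b$ are orthonormal, it follows that
\begin{equation}\label{e:compression}
\langle a,v\rangle+K\omega(a,b)\,\omega(v,b)=0 .
\end{equation}
The choice $b=J\nu$ shows that $v$ belongs to the span of $\nu$ and $J\nu$. Now
let $e$ be a unit vector orthogonal to this span, and take $a=Je$ and
$b=(J\nu+e)/\sqrt2$. The left hand side of \eqref{e:compression} is then
$-\frac K2\langle v,\nu\rangle\neq0$, a contradiction.
\end{proof}

We will also need a symmetric stress with prescribed divergence. Given a compactly
supported $\R^4$-valued measure $f$, let $w$ be its Newtonian potential, so that
$\Delta w=f$, and set
\[
\cS f=(\dv w)\,I-Dw-Dw^T .
\]
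Then $\dv\cS f=-f$, that is
\begin{equation}\label{e:kelvin}
\int\cS f:DX\,dx=\int X\cdot df\qquad\forall X\in C_c^1(\R^4;\R^4).
\end{equation}
Moreover $\cS f=\cK*f$ for a kernel $\cK$ which is smooth away from the origin and
homogeneous of degree $-3$. By Lemma~\ref{l:interior}, $\cS f$ takes values in
$\cL$.

\section{Singular stresses along a line}\label{s:line}

In this section we construct the stress on which Theorem~\ref{t:line} is based.
For a line $L$ we write $d_L(x)=\dist(x,L)$.

\begin{proposition}[Stress concentration]\label{p:line}
There are $\gamma\in(0,1)$ and $C>0$, depending only on $K$, such that for every
line $L$ there is a smooth map $A_L:\R^4\setminus L\to\cL$ with
\begin{equation}\label{e:AL}
A_L\succeq d_L^{-2-\gamma}I,\qquad |A_L|\leq C\,d_L^{-2-\gamma},\qquad
\dv A_L=0\quad\text{in }\mathcal D'(\R^4).
\end{equation}
\end{proposition}

Note that $A_L$ is locally integrable, since $\gamma<1$.

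\subsection{Adapted coordinates}
Translations and unitary maps act transitively on lines, so we can assume that $L$
is the $x_1$-axis. We use the coordinates
\[
z=x_1,\qquad y=(y_1,y_2,y_3)=(\kappa x_2,x_3,x_4)\in Y=\R^3 .
\]
A stress is a linear functional on endomorphisms, and \emph{throughout this
section} we represent it by its matrix in these coordinates, which we treat as
orthonormal. This does not affect the statement \eqref{e:AL}, except for the
constants. In particular $I$, which represents the trace, is still the identity
matrix.

Every $2$-vector is of the form $e_z\wedge v+\beta$, with $v\in Y$ and
$\beta\in\Lambda_2Y$. Since
$\omega=\kappa^{-1}dz\wedge dy_1+dy_2\wedge dy_3$, we find
\begin{equation}\label{e:F_coord}
F(e_z\wedge v+\beta)^2=|v|^2+2\lambda\,v_1\beta_{23}+Q(\beta),\qquad\lambda=K/\kappa>0,
\end{equation}
where $Q$ is a quadratic form. The integrand is invariant under the rotations of
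the $(y_2,y_3)$-plane and under the map
$\iota(z,y_1,y_2,y_3)=(-z,y_1,y_2,-y_3)$.

Our stress will not depend on $z$. Thus only its last three columns enter the
divergence; we call them the \emph{reduced matrix}. By \eqref{e:F_coord}, the
reduced matrix of $\bb(e_z\wedge v)$ is $v\otimes v$. Since $\bb$ is quadratic,
there is a linear map $\cV$ from the symmetric matrices on $Y$ to $\cL$ with
$\cV(v\otimes v)=\bb(e_z\wedge v)$. The reduced matrix of $\cV(S)$ is $S$, and
$\cV(S)\in\cC$ if $S$ is positive semidefinite.

Write $y=\rho\theta$, with $\rho>0$ and
\[
\theta=(\cos\ph,\sin\ph\cos\vartheta,\sin\ph\sin\vartheta)\in\mathbb S^2 .
\]
Away from the poles $\ph=0,\pi$, let $e_\ph,e_\vartheta$ be the unit coordinate
vectors. We denote by $g=e_\ph\otimes e_\ph+e_\vartheta\otimes e_\vartheta$ the
metric of the sphere, and by $\nabla$, $\dv_S$, $\Delta_S$ its gradient, divergence
and Laplacian. Suppose that the reduced matrix of $A$ is
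\[
\rho^{-2-\gamma}\big(u\,\theta\otimes\theta+\theta\otimes p+q\otimes\theta+P+e_z\otimes j\big),
\]
where $u$ is a function on $\mathbb S^2$, $p,q,j$ are tangent vector fields and $P$
is a symmetric tangent tensor. Differentiating each term we get
\begin{equation}\label{e:div}
\rho^{3+\gamma}\dv A=(-\gamma u+\dv_Sp-\tr P)\,\theta+(p-\gamma q+\dv_SP)+(\dv_Sj)\,e_z .
\end{equation}

\subsection{Proof of Proposition \ref{p:line}}
If $\gamma$ is small and $p,q,P$ are of order $\gamma$, then by \eqref{e:div} a
divergence free stress has $\gamma u\approx-(\dv_S\dv_SP+\tr P)$. We need $u>0$. So
we look for a tangential block $P$ which can be produced by elements of $\cC$ and
makes $\dv_S\dv_SP+\tr P$ negative.

\medskip

\noindent{\it Step 1. The available tangential blocks.}
For $\theta$ different from the poles define $\pi_\theta:\cL\to\R^2$ by
\[
\pi_\theta(A)=\big(A:e_\ph\otimes e_\ph,\ A:e_\vartheta\otimes e_\vartheta\big).
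\]
The convex cone $\pi_\theta(\cC)$ contains $(1,0)$ and $(0,1)$, which are the
images of $\bb(e_z\wedge e_\ph)$ and $\bb(e_z\wedge e_\vartheta)$. By
Lemma~\ref{l:compression}, applied to the endomorphism $e_\ph\otimes e_\ph$ of rank
one and trace one, it also contains a point with negative first coordinate. In
particular there is $\Lambda_0\geq0$ such that $(-1,\Lambda_0)\in\pi_\theta(\cC)$
on the equator $\ph=\pi/2$.

Next let $\tau_s=(e_z+se_\vartheta)\wedge\theta$. Then
$(e_\ph\otimes e_\ph)\tau_s=0$ and
$(e_\vartheta\otimes e_\vartheta)\tau_s=s\,e_\vartheta\wedge\theta$. Since
$(e_\vartheta\wedge\theta)_{23}=-\sin\ph$, formula \eqref{e:F_coord} gives
\[
\pi_\theta(\bb(\tau_s))=\big(0,\ -\lambda s\cos\ph\sin\ph+s^2Q(e_\vartheta\wedge\theta)\big).
\]
If $\cos\ph\sin\ph\neq0$, the second entry is negative for a suitable small $s$. We
conclude that
\begin{equation}\label{e:all}
\pi_\theta(\cC)=\R^2\qquad\text{for }\ph\notin\{0,\tfrac\pi2,\pi\}.
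\end{equation}

\medskip

\noindent{\it Step 2. Choice of the tangential block.}
Let $t=\cos\ph$ and let $k=\sin\ph\,e_\vartheta$ be the rotation field. Set
$\mathcal DP=\dv_S\dv_SP+\tr P$. We have $|k|^2=1-t^2$ and
\[
\Delta_St^i=i(i-1)t^{i-2}-i(i+1)t^i,\qquad \dv_S(t^i\,k\otimes k)=t^{i+1}\nabla t .
\]
Therefore
\[
\mathcal D(t^2g)=2-4t^2=\mathcal D(k\otimes k),\qquad
\mathcal D(t^4g)=12t^2-18t^4=3\,\mathcal D(t^2k\otimes k).
\]
With $\Lambda=\Lambda_0+1$ we define the smooth tensor
\[
P=-g-(1+\Lambda)\,(t^2g-k\otimes k)+(3+\Lambda)\,(t^4g-3t^2k\otimes k),
\]
which satisfies
\begin{equation}\label{e:DP}
\dv_S\dv_SP+\tr P=-2 .
\end{equation}
It equals $g$ at the poles. Elsewhere it is diagonal in the basis
$e_\ph,e_\vartheta$, and on the equator its diagonal is $(-1,\Lambda)$. By Step 1 we
can fix $\eta>0$ so small that $P-2\eta g$ is positive definite near the poles, and
its diagonal lies in the interior of $\pi_\theta(\cC)$ at every $\theta$ other than
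the poles.

\medskip

\noindent{\it Step 3. Lifting to the cone.}
We claim that there is a smooth $E':\mathbb S^2\to\cC$, equivariant under the
rotations and $\iota$, whose tangential block is $P-2\eta g$.

Near the poles $\cV(P-2\eta g)$ has these properties. Next fix a point $\theta_0$
of the open meridian $\{\vartheta=0,\ 0<\ph<\pi\}$. By Step 2 there are
$A_1,A_2\in\cC$ such that $\pi_{\theta_0}(A_1),\pi_{\theta_0}(A_2)$ is a basis of
$\R^2$ in which the diagonal of $P-2\eta g$ has positive coordinates. These
coordinates remain positive and are smooth for $\theta$ close to $\theta_0$ on the
meridian. There $\iota$ fixes $\theta$ and $e_\ph$ and reverses $e_z$ and
$e_\vartheta$. Replacing $A_i$ with $\frac12(A_i+\iota A_i\iota)$ does not change
$\pi_\theta(A_i)$, and cancels all entries which couple $\theta$ or $e_\ph$ with
$e_z$ or $e_\vartheta$. This gives a local solution on the meridian, which we
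extend by rotations. A partition of unity in $\ph$ proves the claim.

The reduced matrix of $E=E'+\eta I$ is then of the form
\[
u_0\,\theta\otimes\theta+\theta\otimes p_0+q_0\otimes\theta+(P-\eta g)+e_z\otimes j_0,
\]
with smooth coefficients. By the symmetries, $j_0$ is a function of $\ph$ times
$e_\vartheta$. Hence $\dv_Sj_0=0$.

\medskip

\noindent{\it Step 4. Conclusion.}
For $\gamma\in(0,1)$ define
\begin{gather*}
w=\frac{\gamma q_0-p_0-\dv_SP}{1-\gamma}\,,\qquad
u=\dv_S(p_0+w)-\tr P-\gamma u_0,\\
S=u\,\theta\otimes\theta+\gamma\,(\theta\otimes w+w\otimes\theta+\eta g),\qquad
A=\rho^{-2-\gamma}\big(\gamma E+\cV(S)\big).
\end{gather*}
The coefficients of $A$ to be inserted in \eqref{e:div} are
\[
u+\gamma u_0,\qquad\gamma(p_0+w),\qquad\gamma(q_0+w),\qquad\gamma P,\qquad\gamma j_0 .
\]
Our choice of $u$ and $w$ makes all three components vanish, so that $\dv A=0$ in
$\R^4\setminus L$.

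As $\gamma\downarrow0$ the field $w$ stays bounded and, by \eqref{e:DP},
$u=2+O(\gamma)$ uniformly. We fix $\gamma$ so small that $u\eta>\gamma|w|^2$. Then
$S$ is positive definite, and so $A\succeq\gamma\eta\rho^{-2-\gamma}I$. Since $\rho$
is comparable to $d_L$, a positive multiple of $A$ satisfies the two inequalities
in \eqref{e:AL}.

It remains to extend the equation across $L$. The flux
$\int_{\{|y|=r\}}A\theta\,d\cH^2$ is independent of $r$, because $\dv A=0$. It is
also homogeneous of degree $-\gamma$ in $r$, and thus it vanishes. Hence, for
$X\in C^1_c(\R^4;\R^4)$,
\[
\int_{\{\rho>r\}}A:DX=-\int_{\{\rho=r\}}\big(X(z,y)-X(z,0)\big)\cdot A\theta\,d\cH^3=O(r^{1-\gamma}).
\]
Letting $r\downarrow0$ completes the proof.\qed

\section{From stresses to rectifiable varifolds}\label{s:rect}

We return to the standard coordinates and fix a bounded open set $U\subset\R^4$.

\begin{definition}[Admissible stresses]
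A map $A\in L^1(U;\cL)$ is \emph{admissible} if there are a finite union of lines
$\Sigma$ and a constant $c>0$ such that, on $U\setminus\Sigma$, the map $A$ is
continuous and $A\succeq cI$.
\end{definition}

\begin{theorem}[Rectifiable realization]\label{t:rect}
For every admissible $A$ there is a rectifiable varifold $V$ in $U$, of finite
mass, such that
\[
\delta_FV(X)=\int_UA:DX\qquad\forall X\in C^1_c(U;\R^4).
\]
\end{theorem}

The theorem follows by iterating the next lemma.

\begin{lemma}[Extraction of squares]\label{l:squares}
Let $A$ be admissible and $\eps>0$. Then there are an admissible $A'$ and a
varifold $R$, which is a finite sum of flat squares in $U$ with positive constant
weights, such that
\begin{gather}
\int_UA:DX=\delta_FR(X)+\int_UA':DX\qquad\forall X\in C^1_c(U;\R^4),\label{e:split}\\
\|R\|(U)\leq\int_U\tr A,\qquad\int_U\tr A'\leq3\eps .\label{e:masses}
\end{gather}
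\end{lemma}

\begin{proof}
{\it Step 1. A continuous family of squares.}
Let $\Sigma$ and $c$ be as in the definition. Choose $\eta\in(0,1)$ and
$\chi\in C_c(U\setminus\Sigma;[0,1])$ such that $A_1=(1-\eta)\chi A$ satisfies
$\int_U\tr(A-A_1)<\eps$. Note that $A-A_1\succeq\eta cI$.

The map $A_1$ is continuous, compactly supported and $\cC$-valued. Using a
partition of unity, we approximate it uniformly by finite sums
$\sum_j\psi_jB(T_j)$ with $0\leq\psi_j\in C^\infty_c(U)$. Let $\sigma_j$ be the
normalized area measure of a small square $Q_j\subset T_j$ centered at the origin,
with $\spt\psi_j+Q_j\subset U$. Then also
\[
W=\sum_j(\psi_j*\sigma_j)\,B(T_j)
\]
can be made as close to $A_1$ as we wish in the uniform norm. By
\eqref{e:interior} we can thus assume that, for some $c'>0$,
\begin{equation}\label{e:W}
A-W\succeq2c'I,\qquad\int_U\tr(A-W)<2\eps .
\end{equation}

\medskip

\noindent{\it Step 2. Discretization.}
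For each $j$ let $\nu_j^h$, $h\in\mathbb N$, be positive measures supported on
finite subsets of $\spt\psi_j$, with total mass $\int\psi_j$, which converge weakly
to $\psi_j\,dx$. Set
\[
R_h=\sum_j(\nu_j^h*\sigma_j)\times\delta_{T_j}.
\]
This is a finite sum of weighted squares. Since $\tr B(T)\geq2$, we have
$\|R_h\|(U)\leq\int\tr W\leq\int\tr A$.

The number $B(T_j):M$ depends only on the restriction of $M$ to $T_j$. Integrating
by parts on $Q_j$ we therefore find a vector measure $g_j$, with bounded density
with respect to $\cH^1\res\de Q_j$, such that
$\int B(T_j):DX\,d\sigma_j=\int X\cdot dg_j$. The measures
$f_h=\sum_j(\psi_j\,dx-\nu_j^h)*g_j$ then satisfy
\begin{equation}\label{e:fh}
\int X\cdot df_h=\int W:DX-\delta_FR_h(X).
\end{equation}
They are supported in a fixed compact set, have bounded total variation and
converge weakly to zero. Moreover, for each $h$ there are finitely many lines
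$L_i$ and weights $w_i>0$ such that
\begin{equation}\label{e:edges}
|f_h|\leq m\,dx+\sum_iw_i\,\cH^1\res L_i,\qquad\sum_iw_i\leq m,
\end{equation}
where the constant $m$ does not depend on $h$.

\medskip

\noindent{\it Step 3. Absorption of the edge forces.}
Fix $\ell\in(0,1)$ and use a continuous cutoff to write $\cK=\cK'+\cK''$, where
$\cK''$ is continuous and $|\cK'(x)|\leq C|x|^{-3}\mathbf 1_{B_\ell}(x)$. As
$h\to\infty$, $\cK''*f_h$ converges to zero uniformly on $U$. For any line $L$ we
have
\[
\int_{L\cap B_\ell(x)}|x-y|^{-3}\,d\cH^1(y)\leq2\,d_L(x)^{-2}\,\mathbf 1_{\{d_L<\ell\}}(x)
\leq2\,\ell^\gamma d_L(x)^{-2-\gamma}.
\]
Hence \eqref{e:edges} gives, on $U$,
\begin{equation}\label{e:Sfh}
|\cS f_h|\leq C_1m\ell+\eps_h+C_1\ell^\gamma\sum_iw_i\,d_{L_i}^{-2-\gamma},
\end{equation}
where $C_1$ is an absolute constant and $\eps_h\to0$ for fixed $\ell$. With the
stresses of Proposition~\ref{p:line}, we define $R=R_h$ and
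\[
A'=A-W+\cS f_h+C_0C_1\ell^\gamma\sum_iw_i\,A_{L_i}.
\]
The identity \eqref{e:split} follows from \eqref{e:kelvin}, \eqref{e:fh} and
$\dv A_{L_i}=0$. The map $A'$ is continuous outside $\Sigma\cup\bigcup_iL_i$. By
\eqref{e:interior}, \eqref{e:AL}, \eqref{e:W} and \eqref{e:Sfh},
\[
A'\succeq\big(2c'-C_0C_1m\ell-C_0\eps_h\big)I .
\]
Finally, $\int_Ud_L^{-2-\gamma}$ is bounded independently of $L$, and so
\[
\int_U\tr A'\leq2\eps+C(K,U)\,(m\ell^\gamma+\eps_h).
\]
Choosing first $\ell$ small and then $h$ large, we obtain $A'\succeq c'I$ and
\eqref{e:masses}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rect}]
Starting from $A^0=A$, apply Lemma~\ref{l:squares} to $A^{i-1}$ with
$\eps=2^{-i}$, and call $A^i$ and $R^i$ the resulting stress and varifold. By
\eqref{e:masses}, $V=\sum_iR^i$ has finite mass. It is rectifiable, being a
countable sum of weighted squares. For every $k$,
\[
\int_UA:DX=\sum_{i\leq k}\delta_FR^i(X)+\int_UA^k:DX .
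\]
The last term tends to zero, because $|A^k|\leq C\tr A^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:line}]
Let $\gamma$ be the exponent of Proposition~\ref{p:line}. For $x\notin L$,
summing \eqref{e:frostman} over dyadic annuli centered at $x$ gives
\[
|\cS f(x)|\leq C\int|x-y|^{-3}\,d|f|(y)\leq C'\,d_L(x)^{-2-\gamma}.
\]
Thus $A=(1+C_0C')A_L+\cS f$ satisfies $A\succeq d_L^{-2-\gamma}I$, and it is
admissible since $U$ is bounded. By \eqref{e:kelvin} and \eqref{e:AL} we have
$\int A:DX=\int X\cdot df$, and Theorem~\ref{t:rect} gives \eqref{e:prescribed}.
\end{proof}

\section{Isolated singularities}\label{s:point}

Both parts of Theorem~\ref{t:point} depend on the largest tension that a plane can
exert in a given direction.

\begin{lemma}[Maximal tension]\label{l:tension}
For every unit vector $\theta\in\R^4$,
\begin{equation}\label{e:tension}
\max_T\frac{B(T):\theta\otimes\theta}{F(T)}=\frac{(\kappa+1)^2}{4\kappa}=:\Theta ,
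\end{equation}
where $F(T)$ is the value of $F$ on a unit vector orienting $T$. Moreover
$\Theta>2$ if $K>K_0$, and $1<\Theta<2$ if $0<K<K_0$.
\end{lemma}

\begin{proof}
Since $G$ is transitive on the sphere, we can maximize over $T$ and $\theta$ at the
same time. Choose an orthonormal basis $a,b$ of $T$ and a unit vector
$\nu\perp T$ such that $\theta=\cos\alpha\,a+\sin\alpha\,\nu$. Set
$\tau=a\wedge b$ and $c=\omega(\tau)$. Then
\[
(\theta\otimes\theta)\tau=\cos^2\alpha\;\tau+\cos\alpha\sin\alpha\;\nu\wedge b ,
\]
and the quotient in \eqref{e:tension} equals
\[
\cos^2\alpha+\beta\cos\alpha\sin\alpha,\qquad\text{where}\quad
\beta=\frac{Kc\,\omega(\nu,b)}{1+Kc^2}.
\]
The maximum of $|\omega(\nu,b)|$ over $\nu$ is $\sqrt{1-c^2}$. Furthermore
\[
1+Kc^2=\kappa^2c^2+(1-c^2)\geq2\kappa|c|\sqrt{1-c^2},
\]
with equality for a suitable $c$. So the maximum of $|\beta|$ is $K/(2\kappa)$, and
that of the quotient is
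\[
\frac12\left(1+\sqrt{1+\frac{K^2}{4\kappa^2}}\right)=\frac12+\frac{\kappa^2+1}{4\kappa}=\Theta .
\]
The function $\Theta$ is increasing in $\kappa\geq1$. It equals $1$ for $\kappa=1$
and $2$ for $\kappa=3+2\sqrt2$, that is for $K=K_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:point}(i)}
Set $\Pi_\theta=I-\theta\otimes\theta$. Since $\tr B(T)=2F(T)$ and $\Theta>2$, there
is a plane $T$ with $B(T):\Pi_{e_1}<0$. Let $E_0\in\cC$ be the average of $B(gT)$
over the stabilizer of $e_1$ in $G$. Then $E_0:\Pi_{e_1}<0$, so there is $\eta>0$
with $(E_0+\eta I):\Pi_{e_1}=0$. Define a smooth equivariant map on the unit sphere
by $E(ge_1)=g(E_0+\eta I)g^{-1}$, $g\in G$, and let
\[
A_0(x)=|x|^{-3}E(x/|x|)\succeq\eta\,|x|^{-3}I .
\]

We claim that $\dv A_0=0$ in $\mathcal D'(\R^4)$. Away from the origin $\dv A_0$ is
an equivariant vector field. The stabilizer of $e_1$ fixes only the multiples of
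$e_1$, so this field is radial and can be tested with $X=\zeta(|x|)\,x/|x|$, for
$\zeta\in C^1_c(0,\infty)$. The numbers $E(\theta):\theta\otimes\theta$ and
$E(\theta):\Pi_\theta$ do not depend on $\theta$, and the second is zero. Therefore
\[
\int A_0:DX=2\pi^2\int_0^\infty\Big(\zeta'(r)\,E:\theta\otimes\theta+\frac{\zeta(r)}r\,E:\Pi_\theta\Big)\,dr=0 .
\]
The flux of $A_0$ through a sphere centered at the origin is a $G$-invariant vector,
and hence vanishes. As at the end of Section~\ref{s:line}, it follows that the
equation holds across the origin.

Since $|\cS(v\delta_0)|\leq C|v|\,|x|^{-3}$, the stress $A=sA_0+\cS(v\delta_0)$ is
admissible for $s$ large, by \eqref{e:interior}. It satisfies
$\int A:DX=X(0)\cdot v$, and we conclude with Theorem~\ref{t:rect}.\qed

\subsection{Proof of Theorem \ref{t:point}(ii)}
Let $V$ be $F$-stationary in $U\setminus\{0\}$, with $\|V\|(\{0\})=0$. Cutting off
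a field $X\in C^1_c(U;\R^4)$ in $B_r$ shows that
\begin{equation}\label{e:cutoff}
|\delta_FV(X)|\leq C\Big(\frac{|X(0)|}r+\|DX\|_\infty\Big)\|V\|(B_r)
\end{equation}
for all small $r$. In particular $\delta_FV(X)=0$ if $X(0)=0$.

Set $s=2/\Theta\in(1,2)$ and $X_r(x)=(r^2+|x|^2)^{-s/2}\,x$. By
Lemma~\ref{l:tension},
\[
B(T):DX_r\geq F(T)\,(r^2+|x|^2)^{-s/2}\Big(2-s\Theta\,\frac{|x|^2}{r^2+|x|^2}\Big)
\geq\frac{2r^2}{(r^2+|x|^2)^{1+s/2}}\,.
\]
Let $0\leq\chi\in C^1_c(U)$ be equal to $1$ near the origin. The fields $X_r$ are
bounded on $\spt D\chi$ uniformly in $r$, so $\delta_FV(\chi X_r)=0$ gives
$\|V\|(B_r)\leq Cr^s$ for small $r$. Since $s>1$, letting $r\downarrow0$ in
\eqref{e:cutoff} we get $\delta_FV=0$.\qed

\appendix

\section{Hypersurfaces}

Here we prove Theorem~\ref{t:codim1}. Through the Hodge isomorphism we regard $F$ as
a strictly convex norm on $\R^{n+1}$, evaluated on normal vectors. The stress of
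the hyperplane with unit normal $\nu$ is then given by
\[
B(\nu):M=F(\nu)\tr M-\langle M^T\nu,DF(\nu)\rangle .
\]
For a unit vector $\xi$ we set
\[
h(\nu,\xi)=B(\nu):\big(DF(\xi)\otimes\xi\big)
=F(\nu)F(\xi)-\langle DF(\xi),\nu\rangle\langle DF(\nu),\xi\rangle .
\]
By convexity $|\langle DF(\xi),\nu\rangle|\leq F(\nu)$, and the inequality is strict
unless $\nu=\pm\xi$. Thus the continuous function $h$ is nonnegative, and positive
for $\nu\neq\pm\xi$.

We can assume that $Z$ is a linear subspace. Let $\mathbb S$ be the unit sphere of
the three-dimensional space $Z^\perp$ and $d=\dist(\cdot,Z)$. Choose a smooth
nondecreasing odd function $\zeta$, equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$, and define
\[
X_\eps(x)=\int_{\mathbb S}\zeta\big(\langle\xi,x\rangle/\eps\big)\,DF(\xi)\,d\cH^2(\xi).
\]
These fields are uniformly bounded and vanish on $\{d\leq\eps\}$. Moreover
\[
B(\nu):DX_\eps(x)=\frac1\eps\int_{\mathbb S}\zeta'\big(\langle\xi,x\rangle/\eps\big)\,h(\nu,\xi)\,d\cH^2(\xi)\geq0 .
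\]
For $x\notin Z$, as $\eps\downarrow0$ this quantity converges to
\[
\frac2{d(x)}\int_{\mathbb S\cap x^\perp}h(\nu,\xi)\,d\cH^1(\xi)\geq\frac c{d(x)}\,,
\]
where $c>0$ is independent of $x$ and $\nu$ by compactness.

Let $V$ be $F$-stationary in $U\setminus Z$, with $\|V\|(Z\cap U)=0$, and let
$0\leq\chi\in C^1_c(U)$. From $\delta_FV(\chi X_\eps)=0$ and Fatou's lemma we obtain
\[
c\int\frac\chi d\,d\|V\|\leq C\int|D\chi|\,d\|V\|<\infty .
\]
Hence $1/d$ is locally $\|V\|$-integrable in $U$. For any
$X\in C^1_c(U;\R^{n+1})$, stationarity along $\zeta(d/\eps)X$ gives
\[
|\delta_FV(X)|\leq C(X)\int_{\spt X\cap\{d\leq2\eps\}}\Big(1+\frac1d\Big)\,d\|V\| .
\]
The right hand side tends to zero as $\eps\downarrow0$, which proves the
theorem.\qed

\end{document}
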